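# Correlation-driven delocalization and nearly ballistic transport of phonons in three-dimensional mass-disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that short-ranged spatial correlations can undo the Anderson localization of phonons in three dimensions. For a box distribution of masses of any width, and any frequency near the top of the spectrum, we construct a stationary mass field of finite correlation range with exactly that distribution at every site. It is dynamically delocalized at the chosen frequency, and it becomes localized when the correlations are weakened at fixed distribution. We also show that retuning an arbitrarily small fraction of independent masses, separately in each cell of a fixed size, turns a bounded mean square displacement into one that grows at least as $t^{2-\epsilon}$. This holds for any prescribed $\epsilon>0$ and every realization.

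**Keywords.** Anderson localization; Phonon localization; Correlated disorder.

## 1. Introduction

Independent disorder can trap a wave on a lattice [1]. In three dimensions (3D), localization is rigorously established at strong disorder and near spectral edges [2], and a recent preprint obtains absolutely continuous spectrum for weak independent potentials [3]. Localization theorems are also available for lattice vibrations [4].

Correlations alter this picture. The random dimer chain has reflectionless energies [5], which give a mean square displacement of at least $t^{3/2-\epsilon}$ [6]. Transparent interfaces between different one-dimensional crystals have also been designed [7].

Less is known for diagonal disorder in higher dimensions. Extended solutions survive when the disorder is confined to a sublattice on which they vanish [8], and Elgart and Sodin proved that high transport moments can then diverge [9]. Sabot and Zeng studied a particular 1-dependent potential with a positive generalized ground state [10]. Kim, Ghosh and Flach tailor site energies so that a chosen extended wave is an eigenstate [11]. None of these works gives a 3D transition at a prescribed single-site distribution, or nearly ballistic transport.

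For 3D phonons, Mondal and Vidhyadhiraja [12] reported a correlation-driven localization-delocalization transition within the typical medium dynamical cluster approximation. They mix pairs of independent box variables of half-width $V$ to obtain a correlation coefficient $\rho$. This preserves the variance but enlarges the half-width to $V\sqrt{1+\rho}$. The lightest mass therefore decreases with $\rho$, and it is negative for $V=0.9$, $\rho=0.99$. The calculated shift of the mobility edge thus combines the effect of correlations with a change of the mass distribution.

Here we establish a correlation-driven transition without approximation and with the box distribution held exactly fixed (Theorem 1). We then show that finite-range correlations can produce transport arbitrarily close to ballistic (Theorem 2). To our knowledge, the latter is the first such result for finite-range correlated diagonal disorder in 3D. Section 2 constructs the two mass fields, Section 3 proves the theorems, and Section 4 states what remains open.

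## 2. Method

### 2.1 Model

As in [12], we take a single branch with unit springs on $\mathbb Z^3$:
$$H=\sum_x\frac{p(x)^2}{2m(x)}+\frac12\sum_{\langle xy\rangle}\big(u(x)-u(y)\big)^2 .$$
All masses lie in $[1-V,1+V]$ with $0<V<1$. The box distribution is the uniform law on this interval.

Let $A$ be the adjacency operator and $M$ multiplication by $m$. Conjugation by $(-1)^{x_1+x_2+x_3}$, which changes no modulus, turns the dynamical matrix into
$$D=M^{-1/2}(6+A)M^{-1/2}.$$
Its spectrum, in the variable $E=\omega^2$, lies in $[0,E_{\max}]$ with $E_{\max}=12/(1-V)$. For independent box masses it fills this interval almost surely.

The function $\sqrt m\,\varphi$ is a mode at $E$ when
$$A\varphi=w\varphi,\qquad w=Em-6. \tag{1}$$
If $\varphi>0$ solves (1) and $f=\sqrt m\,\varphi v$, expanding the square gives
$$\langle f,(E-D)f\rangle=\sum_{\langle xy\rangle}\varphi(x)\varphi(y)\,|v(x)-v(y)|^2 . \tag{2}$$

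To measure transport at $E$, take a smooth filter $0\le\chi\le1$, compactly supported in $(0,\infty)$ and equal to 1 near $E$. Set
$$\psi_t=e^{-it\sqrt D}\chi(D)\delta_0,\qquad X_q(t)=\sum_x|x|^q|\psi_t(x)|^2 .$$
Up to signs, $\operatorname{Re}\psi_t$ is the mass-weighted velocity after a filtered kick at the origin. Always $X_2(t)\le C(1+t^2)$. We call the system *localized at $E$* if $\mathbb E\sup_tX_q(t)<\infty$ for all $q>0$ and all filters supported close enough to $E$.

Given a mass field $m$, we vary its correlation strength $\rho\in[0,1]$ through
$$m^\rho(x)=\operatorname{fold}\big(m(x)+2V(1-\rho)U_x\big).$$
The $U_x$ are fresh independent variables, uniform on $[-1,1]$. The map "fold" sends the line onto $[1-V,1+V]$ by reflection at the endpoints.

This operation preserves the box distribution. We have $m^1=m$, while $m^0$ consists of independent box masses. Conditionally on $m$, the masses $m^\rho(x)$ are independent, with densities at most $1/(2V(1-\rho))$.

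A field is *finite-range dependent* if its restrictions to any two sets farther apart than some fixed distance are independent.

### 2.2 Stationary correlated masses with the box distribution

Put $w_\pm=E(1\pm V)-6$ and assume
$$0<w_-<6,\qquad 7\,(36/w_--w_-)<2VE. \tag{3}$$
For every $V$, this holds on an interval of $E$ just below $E_{\max}$.

**Lemma 1.** *Under (3) there is a stationary, finite-range dependent mass field with the box distribution at every site, for which every realization has a solution of (1) with $c\le\varphi\le C$. The constants $c,C>0$ are deterministic.*

Choosing a wave and reading off the potential is the idea used in [11]. The difficulty here is to recover the prescribed distribution exactly while keeping a finite range.

*Proof.* Let $J=[w_-,w_+]$ and $J'=[36/w_-,w_+]$. By (3), $|J'|>\frac67|J|$ and $w_+>6$. We choose four parameters in order.

- Take $a\in(0,1)$ with $[6(1-a)^2/(1+a),\,6(1+a)]\subset J$.
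- Take $r$ so that simple random walk, started next to the apex of an octant, enters the octant within $r$ steps with probability at least $1-a$. This is possible because the walk visits the octant infinitely often with probability at least $1/8$, hence almost surely by the Hewitt–Savage law.
- Take $\gamma>0$ with $6+\gamma\le w_+$ and $(1+\gamma/6)^{-r}\ge1-a$.
- Take an integer $R>r$, to be fixed large.

Let $\nu$ be a probability measure on $J$, also to be fixed later. The algorithm is as follows.

1. Holroyd and Liggett [13] constructed a stationary 1-dependent proper 4-colouring of $\mathbb Z$. For every $v$ with $0<|v|_\infty\le R$, put an independent copy on each line $x+\mathbb Zv$. The tuple of colours distinguishes any two sites within $\ell^\infty$ distance $R$. Go through the finitely many tuples in order, selecting a site whenever no selected site lies within that distance. The selected sites are more than $R$ apart, and every site is within $R$ of one of them.

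2. Let the *wall* $S$ be the union of the surfaces $|x-p|_\infty=R+1$ over selected sites $p$. Each component of its complement has diameter at most $2R$. The *collar* consists of the other sites within graph distance $r$ of $S$. Give all sites independent uniform labels. A site is *free* if its graph distance from $S$ exceeds $r+1$ and its label exceeds those of its six neighbours. All remaining sites are *heavy*.

3. Off the wall, draw $w$ independently: uniformly from $[6,6+\gamma]$ on the collar, uniformly from $J'$ at heavy sites, and from $\nu$ at free sites.

4. On the wall, draw $\varphi$ independently and uniformly from $[1,1+a]$. Extend $\varphi$ by solving (1) off the wall. Then define $w=A\varphi/\varphi$ on the wall, and set $m=(w+6)/E$ everywhere.

Each step uses information within a bounded distance only. The output is therefore stationary and finite-range dependent.

*Solvability.* Put $h=6/w_-$ at free sites and $h=1$ elsewhere. A free site has no free or collar neighbour, so $Ah\le wh$ off the wall. The weights $h(y)/(w(x)h(x))$ thus define a substochastic walk. Consequently the Dirichlet problem in each finite component has a unique solution, and $0\le\varphi\le(1+a)h$. Since $w(x)\varphi(x)\ge\varphi(y)$ for neighbours $x,y$, we also have $\varphi\ge w_+^{-R-1}$.

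*The wall values lie in $J$.* Let $y\notin S$ be adjacent to $x\in S$, and consider a cube whose surface contains $x$. Whether $y$ is inside or outside that cube, the opposite side, surface included, contains an octant with apex $x$ up to distance $R+1$. A walk from $y$ therefore reaches $S$ within $r$ steps with probability at least $1-a$, and on that event it stays in the collar until it does.

Iterating $\varphi=A\varphi/w$ now gives $\varphi(y)\ge(1-a)(1+\gamma/6)^{-r}\ge(1-a)^2$. Also $\varphi(y)\le1+a$. The choice of $a$ yields $w(x)\in J$.

*The wall values have a bounded density.* Condition on everything except the random value $\varphi(x)$ at one wall site. By linearity and positivity, $A\varphi(x)=\alpha+\beta\varphi(x)$, where $\alpha\ge1$ because $x$ has a neighbour on the wall. Hence $w(x)=\beta+\alpha/\varphi(x)$ has conditional density at most $4/a$.

*Choice of $\nu$.* Let $p_S,p_C,p_F,p_H$ be the probabilities that the origin is a wall, collar, free or heavy site. They do not depend on $\nu$. Selected sites have density at most $(R+1)^{-3}$, so as $R\to\infty$,
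$$p_S,\,p_C\to0,\qquad p_F\to\tfrac17,\qquad p_H\to\tfrac67 .$$
Write $\lambda_I$ for the uniform law on $I$, and $\sigma_\nu=\mathbb P(w(0)\in\cdot\,,\ 0\in S)$. Define
$$\mathcal T\nu=p_F^{-1}\big(\lambda_J-p_H\lambda_{J'}-p_C\lambda_{[6,6+\gamma]}-\sigma_\nu\big).$$
This measure has total mass 1. On $J$, the bracket has density at least
$$\frac1{|J|}-\frac{p_H}{|J'|}-\frac{p_C}{\gamma}-\frac{4p_S}{a},$$
which is positive for large $R$, uniformly in $\nu$.

Given the other variables, $w(0)$ depends continuously on finitely many free values. So $\mathcal T$ is a weakly continuous map of the compact convex set of probability measures on $J$ into itself. The Schauder–Tychonoff theorem gives a fixed point $\nu$. For this $\nu$, the law of $w(0)$ is exactly $\lambda_J$. ∎

### 2.3 Retuning a small fraction of independent masses

The second construction makes different cells indistinguishable to a family of Bloch waves. Matching requires a number of conditions proportional to the surface of a cell, while the number of available masses is proportional to its volume. The following elementary counterpart of Gromov's waist inequality [14] exploits this.

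For a subset $Z$ of a cube, let $Z^{(K)}$ be the set of points that differ from some point of $Z$ in at most $K$ coordinates.

**Lemma 2.** *Let $\mu$ be a product probability measure on a compact $n$-dimensional cube, and let $F$ map that cube continuously to $\mathbb R^K$. Some level set $Z$ of $F$ satisfies*
$$\mu(Z^{(K)})\ge p:=e^{-1}(3n)^{-K}.$$

*Proof.* Suppose not. As closed balls shrink to a point $f$, the compact sets $F^{-1}(\text{ball})^{(K)}$ decrease to $F^{-1}(f)^{(K)}$. By compactness we can translate and rescale $F$ so that its range lies in $[0,L]^K$, with $L$ an integer, and
$$\mu\big(F^{-1}(C_v)^{(K)}\big)<p$$
for every lattice unit cube $C_v=v+[0,1]^K$ in $[0,L]^K$.

Attach an independent sample $\xi^v\sim\mu$ to each lattice point $v$. For $1\le i\le n$, let $\theta_i$ equal 0 up to $(i-1)/n$, equal 1 from $i/n$ on, and be linear in between. For $t\in[0,1]^K$ define
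$$\sigma(v+t)_i=\sum_{b\in\{0,1\}^K}\xi_i^{\,v+b}\prod_{j=1}^K\theta_i(t_j)^{b_j}\big(1-\theta_i(t_j)\big)^{1-b_j}.$$
This is a continuous map from $[0,L]^K$ into the $n$-cube.

Suppose $t_j\in[(i_j-1)/n,\,i_j/n]$ for each $j$. Outside the coordinates $i_1,\dots,i_K$, the point $\sigma(v+t)$ agrees with the vector
$$\big(\xi_i^{\,v+b(i)}\big)_{i\le n},\qquad b(i)_j=\mathbf 1\{i<i_j\}.$$
There are $n^K$ such vectors for each $v$. Each has law $\mu$, since $\mu$ is a product measure.

Call $C_v$ bad if one of them lies in $F^{-1}(C_v)^{(K)}$. This event has probability below $e^{-1}3^{-K}$, and it is independent of the events for all cubes not touching $C_v$. The Lovász local lemma [15] says that events of probability at most $p'$, each independent of all but $d$ others, can be avoided together if $ep'(d+1)\le1$. Here $d+1=3^K$, so some choice of samples has no bad cube.

For that choice, $y\in C_v$ implies $F(\sigma(y))\notin C_v$. Then $F\circ\sigma$ has no fixed point in $[0,L]^K$, contradicting Brouwer's theorem. ∎

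Fix an integer $s\ge3$ and a cell $Q=\{0,\dots,N-1\}^3$. Let $\partial Q$ be its sites with a neighbour outside $Q$. Repeat a mass vector $\xi\in[1-V,1+V]^Q$ periodically, and consider Bloch solutions $e^{ik\cdot x}\varphi(k,x)$ of (1).

At $k=0$ the largest eigenvalue is simple and has a positive eigenvector, by the Perron–Frobenius theorem. With the normalization $\varphi(k,0)=1$, this branch has convergent expansions
$$E(k)=\sum_\alpha e_\alpha k^\alpha,\qquad \varphi(k,x)=\sum_\alpha\varphi_\alpha(x)k^\alpha ,$$
whose coefficients are continuous in $\xi$.

Let $F(\xi)$ list the real and imaginary parts of $e_\alpha$ and $\varphi_\alpha(x)$ for $|\alpha|<s$ and $x\in\partial Q$. It has $K\le C_sN^2$ components. Let $Z$ be the level set supplied by Lemma 2 for independent box masses, with $n=N^3$. The retuned field is generated in two steps.

1. Draw independent box masses on $\mathbb Z^3$, and tile the lattice by translates of $Q$.
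2. In each cell, replace the mass vector by a point of $Z$ that differs from it at the fewest sites, breaking ties by a fixed measurable rule.

Different cells remain independent. The numbers $e_\alpha$, $|\alpha|<s$, are the same in every cell. Write $E_N=e_0$ and
$$P(k)=\sum_{|\alpha|<s}e_\alpha k^\alpha,\qquad \Psi_k(x)=\sqrt{m(x)}\,e^{ik\cdot x}\sum_{|\alpha|<s}\varphi_\alpha(x)k^\alpha ,$$
where $\varphi_\alpha(x)$ is computed from the cell containing $x$.

**Lemma 3.**

*(a) The expected fraction of changed masses is at most $C_s\sqrt{(\ln N)/N}$.*

*(b) $E_N\to E_{\max}$ as $N\to\infty$.*

*(c) $P$ is real, and $P(k)=E_N-k\cdot Bk+O(|k|^4)$ with $B$ positive definite.*

*(d) Uniformly in the site and the realization,*
$$\big(D-P(k)\big)\Psi_k(x)=e^{ik\cdot x}\sum_{|\alpha|\ge s}c_\alpha(x)k^\alpha,\qquad |c_\alpha(x)|\le C^{|\alpha|}. \tag{4}$$

*Proof.* (a) The number $g$ of changes in a cell varies by at most 1 when one input mass is altered. The bounded-differences inequality [15] gives $\mathbb P(g\le\mathbb Eg-u)\le e^{-2u^2/n}$. Since $\mathbb P(g\le K)\ge p$,
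$$\mathbb Eg\le K+\sqrt{n(1+K\ln 3n)/2}.$$
Divide by $n=N^3$.

(b) Fix $\ell$ and $\theta>0$. Among $\lfloor N/\ell\rfloor^3$ disjoint subcubes of side $\ell$, the expected number whose input masses are all below $1-V+\theta$ is at least $c(\ell,\theta)N^3$. For large $N$ this exceeds $\mathbb Eg$, so some point of $Z$ contains such a subcube. The positive Dirichlet eigenfunction of that subcube, used as a trial function, gives
$$E_{\max}\ge E_N\ge\frac{6+6\cos(\pi/(\ell+1))}{1-V+\theta}.$$
Now let $\ell\to\infty$ and $\theta\to0$.

(c) The branch $E(k)$ is real and even. Apply (2) over one period with the positive solution $\varphi(0,\cdot)$. Comparison with the free Laplacian gives $E_N-E(k)\ge c\sum_j(1-\cos k_j)$ for small $k$.

(d) A neighbour of $x$ outside the cell of $x$ lies on the boundary of its own cell. There the coefficients $\varphi_\alpha$, $|\alpha|<s$, are the same for all points of $Z$. The equation at $x$ is therefore the equation of the periodic repetition of the cell of $x$, and its terms of order below $s$ vanish. After removing $e^{ik\cdot x}$, the residual is a polynomial in $k$ and $e^{\pm ik_j}$. Its coefficients are bounded because $Z$ is compact. ∎

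## 3. Results and discussion

### 3.1 Localization at reduced correlation strength

We first treat the localized side for both constructions at once. The proof adapts the standard fractional moment method [2,16].

**Proposition.** *Let $0<V<1$ and $0\le\rho_0<1$. There is $E_1<E_{\max}$, depending only on $V$ and $\rho_0$ and satisfying*
$$E_1\le\frac{109}{2V(1-\rho_0)},$$
*such that for any mass field $m$ and any $\rho\le\rho_0$, the field $m^\rho$ is localized at every $E>E_1$.*

*Proof.* Condition on $m$. The masses $m^\rho(x)$ are then independent, with densities at most $\kappa=1/(2V(1-\rho_0))$. For finite $\Omega$, let $G_\Omega$ be the inverse of $w-A$ restricted to $\Omega$. We claim that
$$\mathbb E|G_\Omega(x,y)|^{1/4}\le Ce^{-c|x-y|} \tag{5}$$
uniformly in $\Omega$ and $E\in(E_1,E_{\max}]$.

*Large $E$.* Suppose $E\ge109\kappa$, so that $w(x)$ has density at most $1/109$. For $y\ne x$,
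$$G_\Omega(x,y)=G_\Omega(x,x)\sum_{x'\sim x}G_{\Omega\setminus x}(x',y).$$
Only the first factor depends on $w(x)$, and it has the form $1/(w(x)-z)$. Its $3/4$ moment in $w(x)$ is at most $4(2/109)^{3/4}<1/5$. Iteration gives a sum over self-avoiding walks, of which there are at most $6\cdot5^{j-1}$ of length $j$. This proves (5).

*Near the top.* Suppose $E_{\max}-\delta\le E\le E_{\max}$, with $\delta\le1$. We use two known estimates [2,17].

- For $0<\sigma<1$, averaging $|G_\Omega(x,y)|^\sigma$ over $w(x)$ and $w(y)$ alone gives a bound depending only on $\sigma$ and the density bound.
- If $w-A\ge g$ on $\Omega$, with $0<g\le1$, then $|G_\Omega(x,y)|\le Cg^{-1}e^{-cg|x-y|}$ (Combes–Thomas).

Mark a site if its mass exceeds $1-V+V(1-\rho_0)$. Sites are marked independently, each with probability at least $1/2$, and
$$w-A\ge(6-A)+V(1-\rho_0)\mathbf 1_{\rm marked}-\delta .$$

Let $\Lambda$ be the cube of radius $\ell$ about $x$, and tile the lattice by cubes of side $r=\lceil\ell^{1/5}\rceil$. Outside an event of probability $C\ell^32^{-r^3}$, every tile meeting $\Lambda$ contains a marked site $z$. Summing differences along paths to $z$ gives
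$$\sum_{\rm tile}|f|^2\le2r^3|f(z)|^2+6r^4\sum_{\rm tile}|\nabla f|^2 .$$
Hence $w-A\ge cr^{-4}$ on all subsets of $\Lambda$, provided $\delta$ is a small multiple of $r^{-4}$. The two quoted estimates, with Cauchy–Schwarz on the exceptional event, yield
$$\mathbb E|G_{\Omega\cap\Lambda}(x,u)|^{1/4}\le Ce^{-c\ell^{1/5}}$$
for $u$ on the boundary of $\Lambda$.

Let $\Lambda^+$ be the concentric cube of radius $\ell+1$. For $y\notin\Lambda^+$, two resolvent identities give
$$G_\Omega(x,y)=\sum G_{\Omega\cap\Lambda}(x,u)\,G_\Omega(u',v)\,G_{\Omega\setminus\Lambda^+}(v',y),$$
summed over bonds $uu'$ leaving $\Lambda$ and $vv'$ leaving $\Lambda^+$. The outer factors are independent of each other and of $w(u'),w(v)$. Averaging first over these two variables shows that $\Gamma(x,y)=\sup_\Omega\mathbb E|G_\Omega(x,y)|^{1/4}$ obeys
$$\Gamma(x,y)\le C\ell^4e^{-c\ell^{1/5}}\max_{|v'-x|_\infty=\ell+2}\Gamma(v',y).$$
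Fix $\ell$ so that the prefactor is at most $1/2$, then fix $\delta$, and iterate. This proves (5) with $E_1=\min(E_{\max}-\delta,\,109\kappa)$.

*Dynamics.* Write $m$ for $m^\rho$ from here on. Let $(E_j,u_j)$ be the solutions of (1) in a finite box $\Omega$, normalized by $\sum mu_j^2=1$. The eigenvalues are almost surely simple, since the discriminant is a nonzero polynomial in the inverse masses. They satisfy
$$\partial E_j/\partial m(x)=-E_ju_j(x)^2 .$$
Fix the other masses. For all but finitely many $E$, at most one value of $m(x)$ makes $E$ an eigenvalue, and then $u_j(y)/u_j(x)=\sum_{x'\sim x}G_{\Omega\setminus x}(y,x')$ for $y\neq x$. Changing variables from $m(x)$ to $E$ gives, for $I=(E_1,E_{\max}]$,
$$\mathbb E\sum_{E_j\in I}|u_j(x)|^{7/4}|u_j(y)|^{1/4}\le\kappa\int_I\mathbb E\Big|\sum_{x'\sim x}G_{\Omega\setminus x}(y,x')\Big|^{1/4}\frac{dE}{E}\le Ce^{-c|x-y|}.$$
Since $\sum_ju_j(y)^2=1/m(y)$, Hölder's and Jensen's inequalities give exponential decay of $\mathbb E\sum_{E_j\in I}|u_j(x)u_j(y)|$. Let $\Omega$ increase to $\mathbb Z^3$. By Fatou's lemma, $\mathbb E\sup_t|\psi_t(x)|\le Ce^{-c|x|}$ for filters supported above $E_1$. As $|\psi_t(x)|\le1$, all moments are bounded. ∎

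### 3.2 A transition at fixed mass distribution

**Theorem 1.** *Let $0<V<1$, let $E$ satisfy (3), and let $m$ be the field of Lemma 1. Every $m^\rho$ is stationary and finite-range dependent, with the box distribution at every site.*

*(a) If $E>E_1(V,\rho_0)$, then $m^\rho$ is localized at $E$ for all $\rho\le\rho_0$.*

*(b) At $\rho=1$, for every realization, every filter at $E$ and every $q>3$,*
$$\limsup_{t\to\infty}\,t^{-(q-3)/2}X_q(t)>0 .$$

*For any $V$ and any $\rho_0<1$, both statements hold for all $E$ in an interval just below $E_{\max}$.*

For example, when $V=0.9$, condition (3) holds for $77\le E<120=E_{\max}$. For each $\omega^2\in[91,120)$, the corresponding crystal is localized for $\rho\le1/3$ and delocalized at $\rho=1$.

*Proof.* Only (b) remains. By (2), $D\le E$, and $E-D$ is unitarily equivalent to the nonnegative generator of a walk with conductances $\varphi(x)\varphi(y)$ and site weights $m\varphi^2$. These are bounded above and below, so the Nash inequality [18] gives
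$$e^{-\tau(E-D)}(x,x)\le C\tau^{-3/2}.$$
Put $p_\tau=e^{-\tau(E-D)}\chi(D)\delta_0$. By Cauchy–Schwarz, $|p_\tau(x)|\le C\tau^{-3/2}$.

The $\ell^1$ norm of $e^{iuD}\delta_0$ grows at most polynomially in $u$, and $\sqrt m\,\varphi$ is a bounded mode at $E$. Fourier transformation therefore gives
$$\sum_x\sqrt{m(x)}\,\varphi(x)\,p_\tau(x)=\sqrt{m(0)}\,\varphi(0).$$
For small $c_1$, the sites with $|x|\le c_1\sqrt\tau$ contribute at most half of this sum. So $\sum_{|x|>c_1\sqrt\tau}|p_\tau(x)|\ge c$. Cauchy–Schwarz against $|x|^{-q/2}$ yields
$$\sum_x|x|^q|p_\tau(x)|^2\ge c\,\tau^{(q-3)/2}. \tag{6}$$

We now pass to real time. Let $\theta$ be smooth, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Let $\chi_1\in C_c^\infty(0,\infty)$ equal 1 wherever $\chi(\omega^2)\neq0$. The function
$$g_\tau(\omega)=e^{-\tau(E-\omega^2)}\,\theta\big(\tau(\omega-\sqrt E)\big)\,\chi_1(\omega)$$
satisfies $\|g_\tau^{(j)}\|_{L^1}\le C_j\tau^{j-1}$ for $\tau\ge1$. Thus
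$$p_\tau=\int\hat g_\tau(t)\,\psi_t\,dt,\qquad |\hat g_\tau(t)|\le C_j\tau^{-1}(1+|t|/\tau)^{-j}$$
for every $j$. If $X_q(t)=X_q(-t)$ were $o(t^{(q-3)/2})$, Minkowski's inequality would make the left side of (6) $o(\tau^{(q-3)/2})$, a contradiction. ∎

### 3.3 Nearly ballistic transport

Matching the Bloch waves to high order gives much faster spreading.

**Theorem 2.** *Let $0<V<1$, $0<\eta<1/5$ and $0\le\rho_0<1$. Let $m$ be the retuned field with $s=\lceil3/\eta\rceil+2$ and $N$ sufficiently large. It is obtained from independent box masses by changing an expected fraction $O(\sqrt{(\ln N)/N})$ of them.*

*(a) For all $\rho\le\rho_0$, including independent box masses, $m^\rho$ is localized at $E_N$.*

*(b) At $\rho=1$, for every filter at $E_N$ there are deterministic $c,t_0>0$ such that, for every realization and all $t\ge t_0$,*
$$\sum_{|x|\ge ct^{1-\eta}}|\psi_t(x)|^2\ge c\,t^{-3\eta}. \tag{7}$$
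*In particular, $X_2(t)\ge c\,t^{2-5\eta}$.*

*(c) As $\rho\to1$, $\ \sup_tX_2(t)\ge c\,(1-\rho)^{-(2-8\eta)}$.*

*Proof.* Part (a) follows from the Proposition and Lemma 3(b).

For (b), we form wave packets from truncated Bloch expansions, as in long-time homogenization [19]. Put $\delta=t^{-\eta}$. For bounded $b$ supported in $|k|\le2\delta$, define $W[b]=\int b(k)\Psi_k\,dk$. Applying Plancherel's theorem to each power of $k$, and using (4), gives for small $\delta$
$$\|W[b]\|\le C\delta^{3/2}\|b\|_\infty,\qquad \|DW[b]-W[Pb]\|\le C\delta^{s+3/2}\|b\|_\infty .$$
Duhamel's formula then gives
$$\|e^{iuD}W[b]-W[e^{iuP}b]\|\le C|u|\,\delta^{s+3/2}\|b\|_\infty .$$
The function $h_t(\lambda)=e^{it\sqrt\lambda}\chi(\lambda)$ has fixed compact support and $C^3$ norm $O(t^3)$. So $\int|u\,\hat h_t(u)|\,du\le Ct^3$, and
$$\|h_t(D)W[b]-W[h_t(P)b]\|\le Ct^3\delta^{s+3/2}\|b\|_\infty=o(\delta^3)\,\|b\|_\infty . \tag{8}$$

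Choose a nonzero smooth $\beta\ge0$ supported in $1\le|\kappa|\le2$, and set
$$b_t(k)=e^{-it\sqrt{P(k)}}\beta(k/\delta).$$
For large $t$, $h_t(P)b_t=\beta(\cdot/\delta)$. Our normalization gives $\Psi_k(0)=\sqrt{m(0)}$. By (8),
$$\langle W[b_t],\psi_t\rangle=\langle h_t(D)W[b_t],\delta_0\rangle=\sqrt{m(0)}\,\delta^3\!\int\beta+o(\delta^3). \tag{9}$$

We next show that $W[b_t]$ has left the vicinity of the origin. Substitute $k=\delta\kappa$ in its definition. Up to a constant, the phase is
$$t\delta^2\left[\frac{\kappa\cdot x}{t\delta}+\frac{\sqrt{E_N}-\sqrt{P(\delta\kappa)}}{\delta^2}\right].$$
By Lemma 3(c), the second term converges with all derivatives to $\kappa\cdot B\kappa/(2\sqrt{E_N})$, whose gradient does not vanish on the support of $\beta$. For $|x|\le c_0t\delta$ with $c_0$ small, the gradient of the bracket is therefore bounded away from zero.

Since $t\delta^2=t^{1-2\eta}$ is a positive power of $t$, repeated integration by parts shows that $W[b_t]$ is smaller than every power of $1/t$ in this region. Equation (9) and Cauchy–Schwarz now give
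$$c\,\delta^3\le C\delta^{3/2}\,\big\|\mathbf 1_{|x|>c_0t\delta}\,\psi_t\big\|,$$
which is (7).

For (c), note that $|m^\rho-m|\le2V(1-\rho)$, so $D$ changes by $O(1-\rho)$ in norm. Replace $\sqrt\lambda$ by a real, smooth, compactly supported function that agrees with it on the support of $\chi$. Such functions are operator Lipschitz, so Duhamel's formula shows that $\psi_t$ changes by at most $Ct(1-\rho)$. Thus (7) persists, with a smaller constant, at $t=c(1-\rho)^{-1/(1+3\eta/2)}$. Finally, $(2-5\eta)/(1+3\eta/2)\ge2-8\eta$. ∎

The two theorems address different aspects of the transition. Theorem 1 isolates the effect of correlations, since only the joint law of the masses varies with $\rho$. Theorem 2 shows how large the effect can be: the growth exponent of $X_2$ goes from 0 to as close to its maximum value 2 as desired. In Theorem 2, the site distributions match the box only up to a site-averaged total variation error $O(\sqrt{(\ln N)/N})$. The law there is invariant under cell translations, as the law in [12] is under pair translations.

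## 4. Conclusions

We have proved that finite-range correlations alone drive a dynamical localization-delocalization transition of phonons in 3D, for the box distribution at every disorder strength $0<V<1$. We have also shown that a sparse, local retuning of the masses gives spreading at least as fast as $t^{2-\epsilon}$, at a frequency where independent masses are localized.

In both constructions, the delocalization occurs at the upper spectral edge of the correlated crystal. The correlation range is finite but large, and the prefactors may be very small. We have not proved a band of absolutely continuous spectrum, or delocalization for some $\rho<1$. Whether nearest-neighbour pair correlations suffice at fixed mass distribution also remains open.
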